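\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\title{Crossing words, reroutings and planar drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}

\newcommand{\Ztwo}{\mathbb{Z}/2}

\begin{document}

\begin{abstract}
We determine when two crossing-free drawings of a finite graph in the plane, with the same vertex positions, can be transformed into each other by rerouting one edge at a time.
The criterion can be checked in linear time from the crossings between the two drawings.
This settles the planar case of a question of Brand et al., and extends a theorem of Ito et al.\ from matchings to all graphs.
We first give a criterion that holds on every closed surface for drawings of face-width at least $3$.
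We then simplify it in the plane, and identify rerouting there with isotopy of graphs in the $3$-ball.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Sigma$ be a closed connected surface, orientable or not, and let $G=(V,E)$ be a finite simple graph whose vertices are distinct points of $\Sigma$.
A {\it drawing} $\Gamma$ of $G$ assigns to each edge $e=uv$ a simple arc $\Gamma(e)$ from $u$ to $v$ whose interior meets neither $V$ nor the other arcs.
A {\it rerouting} replaces one of these arcs by another so that the result is again a drawing.
The new arc may cross the old one.
Two drawings are {\it equivalent} if they are related by finitely many reroutings, and the {\it $\Sigma$-embedding reconfiguration problem} is to decide whether two given drawings are equivalent.
Since the vertices never move, a graph usually has infinitely many drawings up to isotopy, even in the plane.
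So it is not clear beforehand that the problem is decidable.

The problem was introduced for matchings by Ito, Iwamasa, Kakimura, Kobayashi, Maezawa, Nozaki, Okamoto and Ozeki \cite{IIK25}.
Given drawings $\Gamma$ and $\Gamma'$, they recorded the crossings of $\Gamma'(e)$ with $\Gamma$ as a word in the free group on $E$.
They proved that two drawings of a matching in the plane are equivalent if and only if the word of every edge $e$ reduces to a power of $e$.
Brand, Felsner, F\"orster, Kobourov, Lubiw, Okamoto, Pach, T\'oth, T\'oth, Ueckerdt and Valtr \cite{BFF26} took up general graphs.
They showed that any two drawings of a forest are equivalent on an orientable surface of positive genus, and they asked for the computational complexity of the $\Sigma$-embedding reconfiguration problem \cite[Section 7]{BFF26}.
We answer this question for the plane and the sphere, where, to our knowledge, no algorithm was known for general graphs.

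In Section \ref{sec:words}, we look for the right condition on these crossing words when edges share vertices.
We call a path joining the ends of an edge $uv$ {\it admissible} for $\Gamma$ if its reduced crossing word consists of edges at $u$ followed by edges at $v$.
Although the word changes when an edge of $\Gamma$ is pushed across a subsurface, admissibility does not (Proposition \ref{prop:invariance}).

Surgery along outermost subarcs is a standard way of simplifying the intersection of two arcs.
Hatcher \cite{Hat91} used it to contract arc complexes, and Cho-Koda-Seo \cite{CKS16} applied it to subcomplexes that are closed under surgery, such as that of the arcs joining different boundary components.
In Section \ref{sec:reroutings}, we show that admissibility always provides a surgery that is a rerouting.
It follows that, if $\Sigma$ is the sphere or $\Gamma$ has face-width at least $3$, then $\Gamma'$ is equivalent to $\Gamma$ exactly when all of its arcs are admissible for $\Gamma$.
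In that case $N+|E|$ reroutings suffice, where $N$ is the number of crossings between the two drawings (Theorem \ref{thm:wide}).
On surfaces other than the sphere some hypothesis on $\Gamma$ is needed, and we do not solve the problem for arbitrary drawings there.

In Section \ref{sec:planar}, we specialize to the plane.
Two edges are {\it independent} if they have no common vertex.
Our main result is that {\it two drawings of any graph in the plane are equivalent if and only if, for each edge $e$, the reduced crossing word of $e$ contains no edge independent of $e$} (Theorem \ref{thm:planar}).
Thus, as in the Hanani-Tutte theorem \cite{Tut70}, only independent edges give an obstruction.
Equivalence can therefore be decided in linear time from the crossings, and in polynomial time from polygonal drawings (Corollary \ref{cor:algorithm}).
We also obtain two complete invariants.
One is the isotopy class of a graph in the $3$-ball.
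For a matching this graph is a trivial tangle, and the statement reduces to the familiar fact that systems of shadow arcs of such a tangle are related by slides; compare Hilden \cite{Hil75} and Meier-Zupan \cite{MZ18}.
The other, for connected graphs, is a family of simple closed curves (Corollary \ref{cor:bonds}).
It shows that equivalence cannot be decided by testing the matchings contained in $G$.

\vspace{1em}
All arcs, surfaces and isotopies in this paper are piecewise linear.
For a subgraph $H$ of $G$, we write $\Gamma(H)$ for the union of its vertices and arcs, and we abbreviate $\Gamma(G)$ to $\Gamma$.
When we say that an edge $f$ occurs in a word, we mean that $f$ or $f^{-1}$ does.

\section{Crossing words}
\label{sec:words}

Let $F$ be the free group with basis $E$.
For a vertex $v$, we denote by $E_v$ the set of edges at $v$, and by $F_v$ the subgroup of $F$ that it generates.

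Fix a drawing $\Gamma$, and choose a transverse direction for each of its arcs.
Let $\gamma$ be a path in $\Sigma\setminus V$ that crosses $\Gamma$ transversely and has its endpoints off $\Gamma$.
Travelling along $\gamma$, we write $f$ whenever we cross $\Gamma(f)$ in the chosen direction, and $f^{-1}$ whenever we cross it in the other.
This gives the {\it crossing word} of $\gamma$, and we denote by $w_\Gamma(\gamma)$ the element of $F$ that it represents.
The interiors of the arcs of $\Gamma$ are disjoint, two-sided and closed in $\Sigma\setminus V$.
So thin product neighborhoods of them define a map from $\Sigma\setminus V$ to a bouquet of circles, and $w_\Gamma(\gamma)$ is the class of the image of $\gamma$.
In particular, $w_\Gamma(\gamma)$ is unchanged by homotopies of $\gamma$ in $\Sigma\setminus V$ that fix its endpoints.

Let $e=uv$ be an edge.
An {\it $e$-path} is a path from $u$ to $v$ whose interior avoids $V$.
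It is {\it generic} for $\Gamma$ if its interior meets $\Gamma$ only in finitely many transverse crossings.
A generic $e$-path has a crossing word, and any $e$-path becomes generic after a small homotopy through $e$-paths.

\begin{lemma}
\label{lem:double coset}
If generic $e$-paths $\alpha$ and $\alpha'$ are homotopic through $e$-paths, then $w_\Gamma(\alpha')\in F_u\,w_\Gamma(\alpha)\,F_v$.
\end{lemma}

\begin{proof}
Choose disks $\Delta_u$ and $\Delta_v$ around $u$ and $v$ that meet only the arcs of the edges in $E_u$ and $E_v$, respectively.
For small $t>0$, every path of the homotopy sends $[0,t]$ into $\Delta_u$ and $[1-t,1]$ into $\Delta_v$, and all the crossings of $\alpha$ and $\alpha'$ occur in $(t,1-t)$.
Hence $\alpha'|_{[t,1-t]}$ is homotopic in $\Sigma\setminus V$ to the path $\alpha|_{[t,1-t]}$, preceded by a path in $\Delta_u$ and followed by a path in $\Delta_v$.
The words of these two paths lie in $F_u$ and $F_v$.
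\end{proof}

We say that a generic $e$-path $\alpha$ is {\it admissible} for $\Gamma$ if
\[
w_\Gamma(\alpha)\in F_uF_v=\{ab : a\in F_u,\ b\in F_v\},
\]
and {\it weakly admissible} for $\Gamma$ if $w_\Gamma(\alpha)$ lies in the subgroup $\langle F_u,F_v\rangle$.
The first condition means that the reduced word of $\alpha$ is a word in $E_u$ followed by a word in $E_v$, either of which may be empty.
The second means that no edge independent of $e$ occurs in the reduced word.
Neither depends on the transverse directions or on the order of $u$ and $v$.
By Lemma \ref{lem:double coset}, both are invariant under homotopy through $e$-paths, and so they make sense for all $e$-paths.
For example, $\Gamma(e)$ is admissible for $\Gamma$, since a parallel copy of it has no crossings.

A rerouting of an edge $f$, from $\Gamma$ to $\Gamma_1$, is {\it clean} if $\Gamma(f)$ and $\Gamma_1(f)$ have disjoint interiors.
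Their union is then a simple closed curve, which we call the {\it circle} of the rerouting.

\begin{proposition}
\label{prop:invariance}
Let $\Gamma_1$ be obtained from $\Gamma$ by a clean rerouting whose circle separates $\Sigma$, and let $e$ be any edge.
Then an $e$-path is admissible for $\Gamma$ if and only if it is admissible for $\Gamma_1$.
The same holds for weak admissibility.
\end{proposition}

\begin{proof}
Let $f$ be the rerouted edge, $C$ the circle, and $R$ one of the two components of $\Sigma\setminus C$.
Direct $\Gamma(f)$ into $R$ and $\Gamma_1(f)$ out of $R$, and give every other arc the same transverse direction in both drawings.
For a point $z$ off $C$, put $\chi(z)=1$ if $z\in R$, and $\chi(z)=0$ otherwise.
For an edge $g\neq f$, the interior of $\Gamma(g)$ misses $C$, so $\chi$ takes a constant value $\chi(g)$ on it.
Put $\chi(f)=0$, and define an automorphism $\theta$ of $F$ by
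\[
\theta(g)=f^{-\chi(g)}\,g\,f^{\chi(g)}\qquad (g\in E).
\]
Let $\gamma$ be a path in $\Sigma\setminus V$ from $z$ to $z'$ that is transverse to both drawings and has its endpoints off them.
Then
\begin{equation}
\label{eq:substitution}
w_{\Gamma_1}(\gamma)=f^{\chi(z)}\,\theta(w_\Gamma(\gamma))\,f^{-\chi(z')}.
\end{equation}
Indeed, both sides respect concatenation and reversal of paths, so it is enough to consider a path with at most one crossing.
If there is no crossing, both sides are $1$.
If $\gamma$ crosses $\Gamma(g)$ positively, with $g\neq f$, then $\chi(z)=\chi(z')=\chi(g)$ and both sides are $g$.
If $\gamma$ enters $R$ through $\Gamma(f)$, both sides are $1$.
If it leaves $R$ through $\Gamma_1(f)$, both sides are $f$.

Now let $e=uv$, and let $\alpha$ be an $e$-path, which we may assume to be generic for both drawings.
Write $w=w_\Gamma(\alpha)$ and $w_1=w_{\Gamma_1}(\alpha)$.
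Let $i$ and $j$ be the values of $\chi$ on $\alpha$ just after $u$ and just before $v$, and let $k=\chi(e)$.
By \eqref{eq:substitution}, we have $w_1=f^i\theta(w)f^{-j}$.
There are two possibilities at $u$.
\begin{enumerate}
\item
If $f\in E_u$, then $f\in F_u$ and $\theta(F_u)\subset F_u$.
\item
If $f\notin E_u$, then $u\notin C$, and all the edges at $u$, including $e$, lie on the same side of $C$ as $u$.
Hence $i=k$, and $f^k\theta(a)f^{-k}=a$ for every $a\in F_u$.
\end{enumerate}
The same alternatives hold at $v$, with $j$ in place of $i$.

Suppose that $w=ab$ with $a\in F_u$ and $b\in F_v$.
Then
\[
w_1=\bigl(f^i\theta(a)f^{-k}\bigr)\bigl(f^k\theta(b)f^{-j}\bigr).
\]
In either case the first factor lies in $F_u$, and likewise the second lies in $F_v$.
So $\alpha$ is admissible for $\Gamma_1$.

Suppose next that $w\in\langle F_u,F_v\rangle$.
If $f\in E_u\cup E_v$, then this subgroup contains $f$ and is preserved by $\theta$, so it contains $w_1$.
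Otherwise (2) holds at both vertices, and $w_1=w$.
So $\alpha$ is weakly admissible for $\Gamma_1$.

The converses follow by exchanging $\Gamma$ and $\Gamma_1$.
\end{proof}

\section{Reroutings}
\label{sec:reroutings}

Two drawings $\Gamma$ and $\Gamma'$ are {\it transverse} if every arc of $\Gamma'$ is generic for $\Gamma$.
We then denote by $N(\Gamma,\Gamma')$ the total number of crossings.
Transversality can always be achieved by clean reroutings of $\Gamma$, by replacing each arc in turn with a nearby parallel copy in general position.

\begin{lemma}
\label{lem:surgery}
Let $\Gamma$ and $\Gamma'$ be transverse drawings.
Suppose that, for some edge $e=uv$, the crossing word of $\Gamma'(e)$, read from $u$ to $v$, satisfies one of the following:
\begin{enumerate}
\item
it begins with an edge in $E_u$ or ends with an edge in $E_v$; or
\item
it is not reduced.
\end{enumerate}
Then a clean rerouting of $\Gamma$ gives a drawing $\Gamma_1$ transverse to $\Gamma'$ with $N(\Gamma_1,\Gamma')<N(\Gamma,\Gamma')$.
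\end{lemma}

\begin{proof}
(1) By symmetry we may assume that the word begins with an edge $f=uy$.
Let $p$ be the first crossing, $\delta$ the subarc of $\Gamma'(e)$ from $u$ to $p$, and $\beta$ the subarc of $\Gamma(f)$ from $p$ to $y$.
The interior of $\delta$ misses $\Gamma$, so $\delta\cup\beta$ is a simple arc from $u$ to $y$.
The arcs $\delta$ and $\beta$ bound one of the four corners at $p$.
Keeping the endpoints fixed, push $\delta\cup\beta$ slightly to the side of this corner, and call the result $\Gamma_1(f)$.
Its interior misses $\Gamma$.
It crosses $\Gamma'$ once next to each crossing on $\beta$ other than $p$, and nowhere else.
So the number of crossings has decreased.

(2) In this case two consecutive crossings $p$ and $q$ of $\Gamma'(e)$ lie on the same arc $\Gamma(f)$.
Let $\delta$ be the subarc of $\Gamma'(e)$ between them.
Deleting from $\Gamma(f)$ the open subarc between $p$ and $q$ leaves two arcs $\beta$ and $\beta'$, and $\beta\cup\delta\cup\beta'$ is a simple arc joining the ends of $f$.
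It bounds a corner at $p$ and a corner at $q$.
Push it slightly off itself into these two corners, changing sides once along $\delta$ if necessary, and call the result $\Gamma_1(f)$.
Again its interior misses $\Gamma$.
The crossings $p$ and $q$ have disappeared, and at most one crossing has been created.
\end{proof}

The next lemma is the usual surgery argument for connecting two arcs; see \cite{Hat91} and \cite[Section 1]{CKS16}.

\begin{lemma}
\label{lem:clean}
Every rerouting is a composition of clean reroutings.
\end{lemma}

\begin{proof}
Suppose that $\Gamma(f)$ is to be replaced by $\alpha$.
After a clean rerouting of $f$, we may assume that $\alpha$ is generic for $\Gamma$.
It crosses no arc other than $\Gamma(f)$.
If it has a crossing, apply the construction in part (1) of the preceding proof to the subarc of $\alpha$ that runs from an endpoint to the nearest crossing.
This is a clean rerouting of $f$ that lowers the number of crossings with $\alpha$.
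When none is left, replacing the current arc by $\alpha$ is clean.
\end{proof}

We call a drawing $\Gamma$ {\it wide} if, for every edge $uv$, the homomorphism
\[
H_1(G-u-v;\Ztwo)\longrightarrow H_1(\Sigma;\Ztwo)
\]
induced by $\Gamma$ is surjective.
Here $G-u-v$ is obtained by deleting $u$, $v$ and all the edges at them.
Recall that, when $\Sigma$ is not the sphere, the {\it face-width} of $\Gamma$ is the least number of points in which a non-contractible closed curve can meet $\Gamma$; see \cite{MT01}.

\begin{lemma}
\label{lem:face-width}
Every drawing in the sphere is wide, and so is every drawing of face-width at least $3$.
\end{lemma}

\begin{proof}
The first assertion holds because $H_1(S^2;\Ztwo)=0$.
For the second, suppose that surjectivity fails for an edge $uv$, and put $K=\Gamma(G-u-v)$.
Some non-zero class in $H^1(\Sigma;\Ztwo)$ vanishes on $K$, and so comes from $H^1(\Sigma,K;\Ztwo)\cong H_1(\Sigma\setminus K;\Ztwo)$.
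Thus there is a homologically non-trivial closed curve missing $K$.
In general position it crosses only edges at $u$ or $v$.
Sliding each crossing along its edge to $u$ or $v$, we obtain a non-contractible closed curve that meets $\Gamma$ in a subset of $\{u,v\}$.
Hence the face-width is at most $2$.
\end{proof}

\begin{proposition}
\label{prop:class}
Let $\Gamma$ be a wide drawing, and let $\Gamma_1$ be equivalent to $\Gamma$.
Then $\Gamma_1$ is wide.
Moreover, for every edge $e$, the two drawings have the same admissible $e$-paths and the same weakly admissible $e$-paths.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:clean} and induction, it suffices to treat a clean rerouting of an edge $xy$.
Its circle $C$ misses $\Gamma(G-x-y)$.
Since $\Gamma$ is wide, $C$ has zero mod $2$ intersection number with every class in $H_1(\Sigma;\Ztwo)$.
Hence $C$ is null-homologous mod $2$.
So $\Gamma$ and $\Gamma_1$ induce the same map on $H_1(G;\Ztwo)$, and $\Gamma_1$ is wide.
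Also $C$ separates $\Sigma$, so that Proposition \ref{prop:invariance} applies.
\end{proof}

\begin{theorem}
\label{thm:wide}
Let $\Gamma$ and $\Gamma'$ be drawings of $G$ in a closed surface, and suppose that $\Gamma$ is wide.
Then they are equivalent if and only if $\Gamma'(e)$ is admissible for $\Gamma$ for every edge $e$.
If they are equivalent and transverse, then they are related by at most $N(\Gamma,\Gamma')+|E|$ reroutings.
\end{theorem}

\begin{proof}
Each $\Gamma'(e)$ is admissible for $\Gamma'$.
So if the drawings are equivalent, it is admissible for $\Gamma$ by Proposition \ref{prop:class}.

Conversely, suppose that every $\Gamma'(e)$ is admissible for $\Gamma$.
By Proposition \ref{prop:class}, this assumption and wideness both survive any rerouting of $\Gamma$.
We may therefore assume that the drawings are transverse.
We show by induction on $N=N(\Gamma,\Gamma')$ that $N+|E|$ reroutings suffice.

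If $N=0$, we replace $\Gamma(e)$ by $\Gamma'(e)$ for one edge after another.
If $N>0$, choose an edge $e=uv$ such that $\Gamma'(e)$ has a non-empty crossing word.
If this word is reduced, then it is a word in $E_u$ followed by a word in $E_v$, and so it satisfies condition (1) of Lemma \ref{lem:surgery}.
Otherwise it satisfies condition (2).
In both cases one rerouting of $\Gamma$ lowers $N$, and the induction hypothesis applies.
\end{proof}

\begin{corollary}
\label{cor:wide algorithm}
Let $\Gamma$ and $\Gamma'$ be transverse drawings with $N$ crossings, where $\Gamma$ is wide.
Given the crossing words of the arcs of $\Gamma'$, one can decide in $O(N+|E|)$ steps whether the drawings are equivalent.
\end{corollary}

\begin{proof}
For each edge $uv$, reduce its word in one pass using a stack.
Then discard the longest initial segment made of edges at $u$, and check that all the remaining letters are edges at $v$.
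\end{proof}

The assumption that $\Gamma$ is wide cannot be dropped from Theorem \ref{thm:wide}.
Take two drawings of a matching $\{e,f\}$ in the torus such that $\Gamma'(e)$ crosses $\Gamma(f)$ exactly once.
Then $\Gamma'(e)$ is not admissible, whereas the drawings are equivalent by the theorem on forests in \cite{BFF26}.

\section{Planar drawings}
\label{sec:planar}

From now on $\Sigma$ is the sphere $S^2$, so that all drawings are wide.
This covers the plane $S^2\setminus\{\infty\}$ as well.
Indeed, a sequence of reroutings in $S^2$ between two drawings in the plane involves only finitely many arcs.
A homeomorphism supported in a small disk around $\infty$ moves all of them off $\infty$ without changing the two given drawings.

Suppose that $G$ is connected.
A {\it bond} is a partition $V=A\sqcup B$ such that the induced subgraphs $G[A]$ and $G[B]$ are non-empty and connected.
For a drawing $\Gamma$, the complement of $\Gamma(G[A])\cup\Gamma(G[B])$ in $S^2$ consists of open disks and exactly one open annulus.
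The annulus is the only component whose closure meets both graphs, and it contains no vertex.
We call its core the {\it bond curve} $c_\Gamma(A,B)$.
Any simple closed curve that misses the two graphs and separates them is a core of this annulus.

\begin{lemma}
\label{lem:bond}
For any two independent edges $g$ and $f$ of a connected graph $G$, there is a bond such that $g$ lies in $G[A]$ and $f$ lies in $G[B]$.
\end{lemma}

\begin{proof}
Extend $\{g,f\}$ to a spanning tree, and delete one edge of the shortest path in this tree from $g$ to $f$.
The vertex sets of the two remaining subtrees form the required bond.
\end{proof}

We first show that in the sphere the order of the letters need not be checked.

\begin{proposition}
\label{prop:weak}
Let $\Gamma$ and $\Gamma'$ be drawings of a graph $G$ in $S^2$.
If all the arcs of $\Gamma'$ are weakly admissible for $\Gamma$, then they are all admissible for $\Gamma$.
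\end{proposition}

\begin{proof}
By Proposition \ref{prop:class}, we are free to reroute $\Gamma$.
So by Lemma \ref{lem:surgery} (2) we may assume that the drawings are transverse and that all the crossing words of the arcs of $\Gamma'$ are reduced.
Weak admissibility now says that
\begin{equation}
\label{eq:disjoint}
\Gamma(f)\cap\Gamma'(g)=\emptyset\quad\text{whenever $f$ and $g$ are independent.}
\end{equation}
Fix an edge $e=uv$, and let $w$ be the crossing word of $\Gamma'(e)$.
It is a reduced word in $E_u\cup E_v$.
Deleting the components of $G$ that do not contain $e$, together with their vertices, affects neither $w$ nor \eqref{eq:disjoint}.
Hence we may assume that $G$ is connected.

\begin{claim}
If $g\in E_u$ and $f\in E_v$ are independent, then every occurrence of $g$ in $w$ precedes every occurrence of $f$.
\end{claim}

\noindent{\it Proof of Claim}.
Choose a bond as in Lemma \ref{lem:bond}, so that $u\in A$ and $v\in B$.
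By \eqref{eq:disjoint}, the connected graphs
\[
K_A=\Gamma(G[A])\cup\Gamma'(G[A])\quad\text{and}\quad K_B=\Gamma(G[B])\cup\Gamma'(G[B])
\]
are disjoint.
One boundary component $c$ of a regular neighborhood of $K_A$ separates $K_A$ from $K_B$.
It is a core of the annulus $R$ between $\Gamma'(G[A])$ and $\Gamma'(G[B])$.
The interior of $\Gamma'(e)$ runs in $R$ from one end to the other.
So a homotopy in $R$, fixed near $u$ and $v$, takes $\Gamma'(e)$ to a generic $e$-path that crosses $c$ exactly once.
Since $R$ contains no vertex, the crossing word of the new path reduces to $w$.
The new path misses $\Gamma(f)\subset K_B$ before it crosses $c$, and misses $\Gamma(g)\subset K_A$ afterwards.
Thus every $g$ precedes every $f$ in its word, and this remains true under free reduction.
This proves the claim.

\medskip

Suppose that $w\notin F_uF_v$.
Then some $f\in E_v\setminus\{e\}$ occurs in $w$ before some $g\in E_u\setminus\{e\}$.
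By the claim, $f$ and $g$ are not independent, so $f=vx$ and $g=ux$ for some vertex $x$.
Write $w=amb$, where the subword $m$ starts at the first occurrence of $f$ and stops at the last occurrence of $g$.
Each edge of $E_v\setminus\{e,f\}$ is independent of $g$, so by the claim it can occur only in $b$.
In the same way, each edge of $E_u\setminus\{e,g\}$ can occur only in $a$.
Consequently
\[
a\in F_u,\qquad m\in\langle e,f,g\rangle,\qquad b\in F_v.
\]

Let $\pi:F\to\langle e,f,g\rangle$ be the retraction that kills all the other edges.
Then $\pi(w)$ is read off from the crossings of $\Gamma'(e)$ with the drawing $\Gamma(T)$ of the triangle $T=uvx$.
In the sphere with the three marked points $u$, $v$ and $x$, any two simple arcs from $u$ to $v$ are isotopic \cite[Section 2.2]{FM12}.
Hence $\Gamma'(e)$, like $\Gamma(e)$, is admissible for this drawing of $T$.
That is, $\pi(w)\in\langle e,g\rangle\langle e,f\rangle$.
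Since $\pi(a)\in\langle e,g\rangle$ and $\pi(b)\in\langle e,f\rangle$, we get
\[
m=\pi(a)^{-1}\pi(w)\pi(b)^{-1}\in\langle e,g\rangle\langle e,f\rangle .
\]
This is impossible, because $m$ is a reduced word in which $f$ occurs before $g$.
\end{proof}

We now pass to dimension three.
Regard $S^2$ as the boundary of a convex polytope $P\subset\mathbb{R}^3$ with the origin in its interior.
The {\it leg} at a vertex $v$ is the segment $\{tv : 1/2\le t\le 1\}$.
The {\it tangle} $\tau(\Gamma)\subset P$ of a drawing $\Gamma$ is the union of all the legs and the scaled arcs $\frac12\Gamma(e)$.
Two such tangles are {\it isotopic} if an ambient isotopy of $P$, fixed on $S^2$, carries each leg and each arc of one onto the corresponding leg or arc of the other.

\begin{lemma}
\label{lem:to tangle}
Equivalent drawings have isotopic tangles.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:clean}, it suffices to treat a clean rerouting of an edge $f$, with circle $C$.
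The cone on $\frac12C$ from the origin is a disk in the interior of $P$ that meets $\tau(\Gamma)$ exactly in the boundary arc $\frac12\Gamma(f)$.
Pushing this arc across the disk, with the rest of the tangle fixed, gives the isotopy.
\end{proof}

\begin{lemma}
\label{lem:from tangle}
If $\tau(\Gamma)$ and $\tau(\Gamma')$ are isotopic, then every arc of $\Gamma'$ is weakly admissible for $\Gamma$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:to tangle} and Proposition \ref{prop:class}, we may assume that the drawings are transverse.
For an edge $f$, let $D_f$ be the disk $\{tz : z\in\Gamma(f),\ 1/2\le t\le1\}$, and define $D'_f$ from $\Gamma'$ in the same way.
Put $X=P\setminus\tau(\Gamma)$.
The surfaces $D_f\cap X$ are disjoint, two-sided and properly embedded in $X$.
As in Section \ref{sec:words}, the crossings with them assign to a path in $X$ an element of $F$ that is invariant under homotopies fixing the endpoints.
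For paths in $S^2\setminus V$ this element is $w_\Gamma$.

Fix an edge $e=uv$, and let $L$ be the union of $\frac12\Gamma(e)$ and the legs at $u$ and $v$.
Let $U$ be the complement in $P$ of the disks $D_f$ with $f$ independent of $e$.
It is an open neighborhood of $L$.
By assumption there is a homeomorphism $h$ of $P$ that is the identity on $S^2$ and takes $\tau(\Gamma')$ to $\tau(\Gamma)$, respecting legs and arcs.
The disk $h(D'_e)$ has boundary $\Gamma'(e)\cup L$, and it meets $\tau(\Gamma)$ exactly in $L$.
Remove from $\Gamma'(e)$ two short end segments that contain no crossings.
The remaining arc can be pushed across $h(D'_e)$ into $U$ by a homotopy in $X$ that fixes its endpoints.
Therefore $w_\Gamma(\Gamma'(e))$ is represented by a word in which no edge independent of $e$ occurs.
\end{proof}

Theorem \ref{thm:wide}, Proposition \ref{prop:weak} and the last two lemmas combine into our main result.

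\begin{theorem}
\label{thm:planar}
Let $\Gamma$ and $\Gamma'$ be drawings of a finite simple graph in the plane or in the sphere, with the same vertex positions.
Then the following are equivalent:
\begin{enumerate}
\item
$\Gamma$ can be transformed into $\Gamma'$ by rerouting one edge at a time;
\item
every arc of $\Gamma'$ is admissible for $\Gamma$;
\item
for every edge $e$, no edge independent of $e$ occurs in the reduced crossing word of $\Gamma'(e)$, taken in generic position with respect to $\Gamma$;
\item
the tangles $\tau(\Gamma)$ and $\tau(\Gamma')$ are isotopic.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{lem:to tangle} shows that (1) implies (4), and Lemma \ref{lem:from tangle} that (4) implies (3).
Proposition \ref{prop:weak} shows that (3) implies (2), and Theorem \ref{thm:wide} that (2) implies (1).
\end{proof}

In particular, two drawings in the plane are equivalent as soon as $\Gamma(f)$ and $\Gamma'(e)$ are disjoint for all independent $e$ and $f$, no matter how the other pairs of arcs cross.

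\begin{corollary}
\label{cor:algorithm}
The embedding reconfiguration problem in the plane, for polygonal drawings of arbitrary graphs with rational coordinates, is solvable in polynomial time.
For transverse drawings in the plane or the sphere with $N$ crossings, it is solvable in $O(N+|E|)$ steps from the crossing words.
\end{corollary}

\begin{proof}
The second assertion follows from Lemma \ref{lem:face-width} and Corollary \ref{cor:wide algorithm}.
For the first, recall that admissibility can be tested on any generic $e$-path homotopic to $\Gamma'(e)$.
Subdivide $\Gamma'(e)$ so that it has at least one interior corner, and translate all of its interior corners by $(\varepsilon,\varepsilon^2)$.
For all sufficiently small $\varepsilon>0$, the result is such a generic $e$-path.
Each of its segments crosses each segment of $\Gamma$ at most once.
The existence, signs and order of these crossings are determined by the signs, for small $\varepsilon>0$, of polynomials of bounded degree in $\varepsilon$ and the given coordinates.
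Hence the crossing words can be computed in polynomial time, and we apply Theorem \ref{thm:planar}.
\end{proof}

\begin{corollary}
\label{cor:bonds}
Two drawings $\Gamma$ and $\Gamma'$ of a connected graph in $S^2$ are equivalent if and only if $c_\Gamma(A,B)$ and $c_{\Gamma'}(A,B)$ are isotopic in $S^2\setminus V$ for every bond.
\end{corollary}

\begin{proof}
A rerouting leaves at least one of $\Gamma(G[A])$ and $\Gamma(G[B])$ unchanged, say the first.
One boundary component of a sufficiently thin regular neighborhood of $\Gamma(G[A])$ is then a bond curve both before and after the rerouting.
So equivalent drawings have isotopic bond curves.

Conversely, suppose that all the bond curves agree.
By the first part we may assume that the drawings are transverse.
Let $e=uv$ and $f$ be independent, and choose a bond with $e$ in $G[A]$ and $f$ in $G[B]$.
An ambient isotopy fixing $V$ carries $c_{\Gamma'}(A,B)$ to $c_\Gamma(A,B)$.
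It carries $\Gamma'(e)$ into the side of $c_\Gamma(A,B)$ that contains $A$, and this side misses $\Gamma(f)$.
Since $f\notin E_u\cup E_v$, Lemma \ref{lem:double coset} shows that $f$ does not occur in the reduced word of $\Gamma'(e)$.
Thus condition (3) of Theorem \ref{thm:planar} holds.
\end{proof}

We close by noting that equivalence is not detected by the matchings in $G$.
By Whittlesey \cite{Whi00}, the sphere with at least five marked points has a pseudo-Anosov mapping class $\varphi$ that fixes every marked point and becomes trivial when any one of them is forgotten.
Let $\Gamma$ be a drawing of the path $G$ with five vertices, and let $\Gamma'$ be its image under a representative of $\varphi$.
For each vertex $v$, the restrictions of $\Gamma$ and $\Gamma'$ to $G-v$ are isotopic, and hence equivalent by Theorem \ref{thm:planar}.
Every matching in $G$ misses a vertex, so its two drawings are equivalent as well.
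However, $\varphi$ preserves no essential curve, and in particular it moves the bond curve that separates the first two vertices from the other three.
By Corollary \ref{cor:bonds}, $\Gamma$ and $\Gamma'$ are not equivalent.

\begin{thebibliography}{99}

\bibitem{BFF26}
Brand, T., Felsner, S., F\"orster, H., Kobourov, S., Lubiw, A., Okamoto, Y., Pach, J., T\'oth, C. D., T\'oth, G., Ueckerdt, T., Valtr, P.,
Rerouting curves on surfaces, arXiv:2607.05362.

\bibitem{CKS16}
Cho, S., Koda, Y., Seo, A.,
Arc complexes, sphere complexes and Goeritz groups,
Michigan Math. J. {\bf 65} (2016), 333--351.

\bibitem{FM12}
Farb, B., Margalit, D.,
{\it A primer on mapping class groups},
Princeton Univ. Press, Princeton, NJ, 2012.

\bibitem{Hat91}
Hatcher, A.,
On triangulations of surfaces,
Topology Appl. {\bf 40} (1991), 189--194.

\bibitem{Hil75}
Hilden, H. M.,
Generators for two groups related to the braid group,
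Pacific J. Math. {\bf 59} (1975), 475--486.

\bibitem{IIK25}
Ito, T., Iwamasa, Y., Kakimura, N., Kobayashi, Y., Maezawa, S., Nozaki, Y., Okamoto, Y., Ozeki, K.,
Rerouting planar curves and disjoint paths,
ACM Trans. Algorithms {\bf 21} (2025).

\bibitem{MZ18}
Meier, J., Zupan, A.,
Bridge trisections of knotted surfaces in $4$-manifolds,
Proc. Natl. Acad. Sci. USA {\bf 115} (2018), 10880--10886.

\bibitem{MT01}
Mohar, B., Thomassen, C.,
{\it Graphs on surfaces},
Johns Hopkins Univ. Press, Baltimore, MD, 2001.

\bibitem{Tut70}
Tutte, W. T.,
Toward a theory of crossing numbers,
J. Combin. Theory {\bf 8} (1970), 45--53.

\bibitem{Whi00}
Whittlesey, K.,
Normal all pseudo-Anosov subgroups of mapping class groups,
Geom. Topol. {\bf 4} (2000), 293--307.

\end{thebibliography}

\end{document}
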